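\documentclass[aip,jap,amsmath,amssymb,preprint]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Pw}{\widehat{P}}

\begin{document}

\title{Percolation threshold of two-dimensional films with aligned rod-like
fillers at large length dispersity: an Airy law and the optimal length
distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the percolation threshold of two-dimensional films with
completely aligned, overlapping rod-like fillers at large length dispersity.
Let $\SD$ be the standard deviation of the filler length in units of its mean,
and let $\sigma^2=\ln(1+\SD^2)$. For log-normal lengths, we prove that the
critical concentration obeys
$\ln(1/p_c)=|a_1|(2\ln^2 2)^{1/3}\sigma^{2/3}+O(\ln\sigma)$, where $a_1$ is the
first zero of the Airy function. At large dispersity, this law replaces the
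linear decrease found in simulations. The lowest threshold over all length
distributions with a given $\SD$ obeys
$\ln(1/p_c)=\sqrt{2\ln2}\,\sigma+O(\ln\sigma)$, and a truncated inverse-square
distribution attains this law. Contrary to excluded-area theory, the threshold
cannot decay as a power of $\SD$ and is not determined by the first two moments
of the length. The results hold for rods on a mesh and for rectangles in the
continuum.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Films of conducting nanowires or nanotubes in an insulating host serve as
transparent electrodes~\cite{Hecht}. Such a film starts to conduct when its
fillers percolate, and a low threshold leaves more of its area transparent.
Real fillers vary in length, often according to a nearly log-normal
distribution~\cite{Borchert,Majidian}. It is therefore natural to ask how far
length dispersity can lower the threshold, and which distribution lowers it
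most.

Most predictions rest on the excluded volume~\cite{Balberg}. For isotropic
slender rods in three dimensions, they relate the threshold to the
weight-averaged length~\cite{Kyrylyuk}, and simulations support an almost
universal dependence on this quantity~\cite{Nigro,Meyer}. Simulations of
partially aligned sticks on a plane also give a threshold that falls with
dispersity~\cite{TE}. For completely aligned penetrable rectangles, Chatterjee
and Tarasevich used a tree-like approximation to obtain
\begin{equation}\label{eq:bethe}
  \eta_c=\frac{1}{3+\SD^2}
\end{equation}
(Eq.~(15) of Ref.~\onlinecite{CT}). Here $\eta$ is the total filler area per
unit area, and $\SD$ is the standard deviation of the length divided by its
mean. In that theory, the length distribution enters only through $\SD$.

Tarasevich et al.~\cite{Source} simulated films of log-normal rods discretized
on a square mesh. For complete alignment and $\SD\le1$, they fitted the critical
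fraction of conducting cells in the thermodynamic limit by
\begin{equation}\label{eq:fit}
  p_c\approx0.55079-0.0286\,\SD .
\end{equation}
The fit becomes negative near $\SD=19.3$, so another law must take over at
large dispersity.

Rigorous studies of size dispersity have mostly concerned
balls~\cite{Gouere,GM}. The work closest to ours in method is that of Fontes,
Mountford, Ungaretti, and Vares~\cite{FMUV} on the renewal contact process,
where long periods without recovery play the role of long aligned rods. They
proved extinction at small infection rates using boxes in which one side
doubles at each step while the other grows much faster. We use the same box
geometry below.

In this work, we prove one criterion for the insulating state and one for the
conducting state. With $\sigma^2=\ln(1+\SD^2)$, they give matching bounds and
lead to
\begin{align*}
  \ln(1/p_c)&=2.307\ldots\,\sigma^{2/3}+O(\ln\sigma)
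     &&\text{for log-normal lengths},\\
  \ln(1/p_c)&=1.177\ldots\,\sigma+O(\ln\sigma)
     &&\text{for the optimal distribution}.
\end{align*}
By comparison, Eq.~\eqref{eq:bethe} gives $\ln(1/p_c)\sim\sigma^2$ for every
distribution. To our knowledge, these are the first sharp asymptotic results
for the effect of length dispersity in this system.

Section~\ref{sec:methods} defines the models and proves the two criteria.
Section~\ref{sec:results} derives the two laws from them.
Section~\ref{sec:concl} discusses their scope.

\section{Methods}\label{sec:methods}

\subsection{Models of the film}

The fillers are horizontal and may overlap. Their positions form a homogeneous
Poisson process on the plane. Their lengths $l>0$ are independent, with
$\langle l\rangle=1$ and finite $\SD$. For any such distribution, we put
\[
  \sigma^2=\ln\langle l^2\rangle=\ln(1+\SD^2),\qquad
  \Pw(A)=\langle l\,\mathbf 1_A\rangle .
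\]
Thus $\Pw$ is the length-weighted distribution. In the log-normal case,
$\sigma$ is the standard deviation of $\ln l$.

The \emph{mesh model} is that of Ref.~\onlinecite{Source} at complete
alignment. The plane is divided into square cells of side $1/K$, where $K>0$ is
fixed. A zero-width filler makes every cell that it meets conducting. These
cells form a horizontal run of
\[
  k=1+\lfloor U+Kl\rfloor
\]
cells, with $U$ uniform on $[0,1)$. Hence $Kl<k<Kl+2$, and the mean of $k-1$ at
given $l$ is $Kl$. Conducting cells that share a side are connected.

In the \emph{rectangle model} of Ref.~\onlinecite{CT}, the fillers are closed
$l\times w$ rectangles of fixed width $w$. They are connected when they
intersect.

Let $\eta$ be the mean number of runs, or rectangles, covering a given point.
The concentration is $p=1-e^{-\eta}$. The threshold $\eta_c$ is the infimum of
those $\eta$ for which an unbounded cluster has positive probability, and
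$p_c=1-e^{-\eta_c}$. Unless stated otherwise, the positive constants $c$, $C$
and those in $O(\cdot)$ depend only on $K$. We write $x_+=\max(x,0)$ and
$\log_2^+x=(\log_2x)_+$.

Both models reduce to a \emph{lattice system}, in which each horizontal run of
$k$ cells is present independently with probability $1-e^{-\lambda_k}$. Present
runs will be called rods. Class $0$ consists of the runs with $k=1$, and class
$i\ge1$ consists of those with $2^{i-1}<k\le2^i$. The coverage by class $i$ is
\[
  \rho_i=\sum_{k\text{ in class }i}k\lambda_k .
\]

The mesh model is a lattice system with $\lambda_k=\eta P(k)/(1+K)$, where
$P(k)$ is the distribution of $k$. It has $\rho_0\le\eta$,
$\sum_kk^2\lambda_k<\infty$, and
\begin{align}
  \rho_i&\le2\eta\,\Pw\left(2^{i-1}-1<Kl<2^i\right),&&i\ge1,\label{eq:up}\\
  \rho_i&\ge c\eta\,\Pw\left(5\cdot2^{i-3}\le Kl\le6\cdot2^{i-3}\right),
     &&i\ge4.\label{eq:low}
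\end{align}
For \eqref{eq:up}, note that $k$ can be in class $i$ only if $Kl$ lies in the
stated interval, and that $k\le2(k-1)$ in this class. For \eqref{eq:low}, note
that every $Kl$ in the stated interval gives a $k>Kl$ of class $i$.

The rectangle model lies between two lattice systems. First, take cells of size
$1\times w$ and replace each rectangle by its horizontal midline. Intersecting
rectangles then give connected runs, and the result is the mesh model with
$K=1$ and coverage $2\eta$. So lower bounds on the mesh threshold carry over to
rectangles, up to a factor of two.

Second, take cells of size $1\times(w/2)$. For each rectangle, keep the cells
that lie in the row of its midline and are entirely inside it. This lattice
system is contained in the union of the rectangles. It has $l-2<k\le l$ and
$\lambda_k=\eta P(k)/2$, so it satisfies \eqref{eq:low} with $K=1$. So upper
bounds derived from \eqref{eq:low} also carry over.

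We use three standard facts. Increasing events of independent variables are
positively correlated (the Harris inequality). The probability that they occur
on disjoint sets of variables is at most the product of their probabilities
(the van den Berg--Kesten, or BK, inequality)~\cite{Grimmett}. Finally, there is
an absolute $\varepsilon\in(0,1/2)$ with the following property~\cite{LSS}.
Suppose that each site of $\mathbb Z^2$ is good with probability at least
$1-2\varepsilon$, and that sets of sites at sup-distance greater than $14$ are
independent. Then the good sites stochastically dominate a supercritical
independent site percolation.

\subsection{Criterion for the insulating state}

\begin{proposition}\label{prop:ins}
Consider a lattice system with $\rho_0\le1/30$ and
$\sum_kk^2\lambda_k<\infty$. Suppose that there are real numbers
$D=q_1\ge q_2\ge\dots\ge4$ such that
\begin{equation}\label{eq:ins}
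  \rho_i\,2^{\,q_i+1/q_1+\dots+1/q_i}\le10^{-4}D^{-4}
  \qquad\text{for all }i\ge1 .
\end{equation}
Then almost surely all clusters are finite.
\end{proposition}

\emph{Proof.} We add the classes one at a time and control a high moment of the
pair connectedness.

Two sets of cells \emph{touch} if they contain equal or side-sharing cells.
They are \emph{$i$-linked} if they touch, or if they are joined by a chain of
consecutively touching rods of classes at most $i$. The rods of such a chain
can be taken distinct. For $z=(x,r)\in\mathbb Z^2$, define the block
\[
  B_i(z)=\{2^ix,\dots,2^i(x+1)-1\}\times\{r\}.
\]
Let $\tau_i(z)$ be the probability that $B_i(0)$ and $B_i(z)$ are $i$-linked.
Let $\tilde\tau_i(z)$ be the probability that the same blocks are
$(i-1)$-linked. Put $q_0=D$ and
\[
  H_i=D\,2^{1/q_1+\dots+1/q_i},\qquad
  \|z\|_i=\max\left(\frac{|x|}{D},\frac{|r|}{H_i}\right),\qquad
  M_i=\sum_{\|z\|_i>1}\tau_i(z)\|z\|_i^{q_i}.
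\]
Define $\tilde M_i$ like $M_i$, with $\tilde\tau_i$ in place of $\tau_i$. We
show by induction that $M_i\le H_i$.

\paragraph{Step 1. Single cells.}
At most $5^{\nu+1}$ sequences of cells start at the origin, pass through $\nu$
distinct rods of class $0$, and end at some cell $z$. Each has probability at
most $\rho_0^\nu$. Its endpoint satisfies $\|z\|_0\le(\nu+1)/D$, so
$\|z\|_0^D\le e^{D(\|z\|_0-1)}\le e^{\nu+1-D}$. Therefore
\[
  M_0\le5e^{1-D}\sum_{\nu\ge0}(5e\rho_0)^\nu\le10e^{-3}<H_0 .
\]

\paragraph{Step 2. Doubling the blocks.}
Assume $M_{i-1}\le H_{i-1}$. Splitting both blocks into halves gives
\begin{equation}\label{eq:halves}
  \tilde\tau_i(x,r)\le\tau_{i-1}(2x-1,r)+2\tau_{i-1}(2x,r)+\tau_{i-1}(2x+1,r).
\end{equation}
Let $\|(x,r)\|_i>1$ and $x'\in\{2x-1,2x,2x+1\}$. Then
\[
  \|(x',r)\|_{i-1}\ge2^{1/q_i}\|(x,r)\|_i .
\]
If the norm of $(x,r)$ is attained by $r$, this follows from
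$H_i=2^{1/q_i}H_{i-1}$. Otherwise $|x|>4$, and
$|x'|\ge2|x|-1\ge2^{1/4}|x|$.

It follows that $\|(x',r)\|_{i-1}>1$ and
$\|(x,r)\|_i^{q_i}\le\frac12\|(x',r)\|_{i-1}^{q_{i-1}}$. When
\eqref{eq:halves} is summed over $x$, each $(x',r)$ appears with total
coefficient $2$. Hence
\begin{equation}\label{eq:Mtilde}
  \tilde M_i\le M_{i-1}\le H_{i-1}.
\end{equation}
Since $\tilde\tau_i\le1$ and $H_i\ge D\ge4$, we also have
\begin{equation}\label{eq:S}
  S:=\sum_z\tilde\tau_i(z)\max(1,\|z\|_i)^{q_i}
  \le(2D+1)(2H_i+1)+H_i\le6DH_i .
\end{equation}

\paragraph{Step 3. Adding class $i$.}
Let $\kappa(z)$ be the mean number of rods of class $i$ that intersect both
$B_i(0)$ and $B_i(z)$. Such a rod intersects at most two consecutive blocks.
Thus $\kappa$ is supported on $r=0$, $|x|\le1$, and
\[
  \sum_z\kappa(z)\le2\sum_{k\text{ in class }i}(2^i+k)\lambda_k\le6\rho_i .
\]

Cut a chain from $B_i(0)$ to $B_i(z)$ at its $\nu$ rods of class $i$. For each
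of them, record the block at which the chain enters it and the block at which
the chain leaves it. The remaining $\nu+1$ pieces, some possibly empty, are
$(i-1)$-links between blocks and use disjoint sets of rods. The union bound,
the independence of the classes, and the BK inequality give
\begin{equation}\label{eq:conv}
  \tau_i\le\sum_{\nu\ge0}\tilde\tau_i*(\kappa*\tilde\tau_i)^{*\nu},
\end{equation}
where $*$ is convolution on $\mathbb Z^2$.

In the $\nu$th term, $z$ is a sum of $\nu+1$ steps $z_0,\dots,z_\nu$ of
$\tilde\tau_i$ and of $\nu$ steps of norm at most $1/D$. So
\[
  \|z\|_i\le(\nu+1)\left(1+\frac1D\right)\max(1,\|z_0\|_i,\dots,\|z_\nu\|_i).
\]
Using $\nu+1\le2^\nu$ and $q_i\le D$, we obtain
\[
  \|z\|_i^{q_i}\le e\,2^{\nu q_i}\prod_{a=0}^{\nu}\max(1,\|z_a\|_i)^{q_i}.
\]
We apply this bound to the terms of \eqref{eq:conv} with $\nu\ge1$, which gives
\[
  M_i\le\tilde M_i+eS\sum_{\nu\ge1}\left(6\rho_i2^{q_i}S\right)^\nu .
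\]
By \eqref{eq:ins} and \eqref{eq:S},
$6\rho_i2^{q_i}S\le36\cdot10^{-4}D^{-2}$. With \eqref{eq:Mtilde}, this yields
$M_i\le H_{i-1}+H_i/(2D)$. Since
\[
  H_i-H_{i-1}=H_i\left(1-2^{-1/q_i}\right)\ge\frac{H_i}{2q_i}\ge\frac{H_i}{2D},
\]
we have $M_i\le H_i$, and the induction is complete.

\paragraph{Step 4. Finiteness of the clusters.}
Let $R=2^{i/8}$, and let $Q$ be the union of the blocks $B_i(z)$ with
$\|z\|_i\le R$. If the origin is in an infinite cluster, then either $B_i(0)$ is
$i$-linked to a block outside $Q$, or a rod of class greater than $i$
intersects $Q$.

Since $H_i\le D2^{i/4}$, the first event has probability at most
$M_iR^{-4}\le D2^{-i/4}$. The set $Q$ has at most $3H_iR$ rows and $3DR2^i$
columns. So the second event has probability at most
\[
  3H_iR\sum_{k>2^i}(3DR2^i+k)\lambda_k\le12D^2\,2^{-i/2}\sum_kk^2\lambda_k .
\]
Both bounds tend to zero as $i\to\infty$. \hfill$\square$

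\subsection{Criterion for the conducting state}

\begin{proposition}\label{prop:cond}
There is an absolute integer $C_0\ge1$ with the following property. A lattice
system has an infinite cluster if there are integers $N\ge1$ and
$3\le j<j_0<\dots<j_N$ such that
\begin{align}
  j_0-j&\ge C_0+2\log_2^+(1/\rho_j),\label{eq:c1}\\
  j_{n+1}-j_n&\ge C_0+\log_2^+\frac{N}{2^n\rho_{j_n}}
     \qquad(0\le n<N),\label{eq:c2}\\
  2^N\rho_{j_N}&\ge C_0 .\label{eq:c3}
\end{align}
\end{proposition}

\emph{Proof.} Call a box of cells \emph{crossed} if a chain of touching rods,
all contained in the box, joins its bottom row to its top row. A crossing has a
rod in every row of the box. It therefore touches any rod that lies in one of
these rows and covers all the columns of the box.

For $i\ge3$, let $\mathcal C(i,h)$ be the statement that a box of $2^{i-3}$
columns and $h$ rows is crossed with probability at least $1-\varepsilon$. The
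statement remains true when $h$ is decreased.

Fix an interval of at most $2^{i-2}$ columns. A run of class $i$ and length $k$
can cover this interval in at least $k/2$ positions per row. Hence the
probability that a rod of class $i$ covers it in one of $g$ given rows is at
least
\begin{equation}\label{eq:cover}
  1-e^{-g\rho_i/2}\ge\tfrac14\min(1,g\rho_i).
\end{equation}
All these runs lie in a window of $2^{i+1}$ columns. A box of $2^{i'-3}$
columns contains $2^{i'-i-4}$ disjoint windows when $i'\ge i+4$. The runs
contained in different windows are independent. Fix an integer $C_1\ge4$ with
$2^{C_1-8}\ge\ln(1/\varepsilon)$.

\paragraph{Step 1. Two rows.}
By \eqref{eq:cover}, a window of height $2$ contains two rods of class $i$, one
in each row and covering a given column, with probability at least
$\min(1,\rho_i)^2/16$. Repeating the trial in disjoint windows proves
$\mathcal C(i',2)$ whenever $i'-i\ge C_1+2\log_2^+(1/\rho_i)$.

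\paragraph{Step 2. Joining two crossings.}
Assume $\mathcal C(i,h)$, and let $1\le g\le h$. Take two boxes of height $h$
on the same $2^{i-3}$ columns, with $g$ rows in common. Require that both be
crossed and that a rod of class $i$ cover these columns in a common row. Then a
window of height $2h-g$ is crossed. By \eqref{eq:cover} and the Harris
inequality, this has probability at least $\min(1,g\rho_i)/16$. Repeating the
trial proves $\mathcal C(i',2h-g)$ whenever
\[
  i'-i\ge C_1+\log_2^+\frac{1}{g\rho_i}.
\]

\paragraph{Step 3. An infinite cluster.}
Assume $\mathcal C(i,h)$, $h\ge2$, and $h\rho_i\ge C_2:=6\ln(1/\varepsilon)$.
Divide the columns into groups of $2^{i-3}$ and the rows into bands of
$\lfloor h/2\rfloor$. Call $(a,b)\in\mathbb Z^2$ good if two conditions hold:
a rod of class $i$ in band $b$ covers groups $a-1$ and $a$; and the box formed
by group $a$ and bands $b$, $b+1$ is crossed.

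A site fails to be good with probability at most
$e^{-h\rho_i/6}+\varepsilon\le2\varepsilon$. Its state depends only on runs
contained in groups $a-7,\dots,a+6$ and bands $b$, $b+1$. So the good sites
dominate a supercritical site percolation.

The crossing of a good site $(a,b)$ touches the covering rod of that site. It
also touches the covering rods of $(a+1,b)$ and $(a,b+1)$ when these sites are
good. An infinite cluster of good sites thus gives an infinite cluster of rods.

\paragraph{Step 4. Iteration.}
Choose $C_0\ge\max(C_1+1,2C_2)$. Put $s_0=1$ and
\[
  s_{n+1}=2s_n-\lfloor s_n/N\rfloor,\qquad h_n=1+s_n,\qquad
  g_n=1+\lfloor s_n/N\rfloor .
\]
Then $h_{n+1}=2h_n-g_n$ and $1\le g_n\le h_n$. For $n\le N$,
\[
  s_n\ge2^n\left(1-\frac1{2N}\right)^n\ge2^{n-1},\qquad g_n\ge\frac{2^n}{2N}.
\]
Step 1 and \eqref{eq:c1} give $\mathcal C(j_0,h_0)$. Step 2 and \eqref{eq:c2}
then give $\mathcal C(j_n,h_n)$ for all $n\le N$. By \eqref{eq:c3}, Step 3
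applies at $n=N$. \hfill$\square$

\subsection{Relation to the electrical conductivity}

In the mesh model with a perfectly insulating matrix, the two criteria also
locate the onset of conduction. Join side-sharing conducting cells by unit
resistors. Let $G_m$ be the conductance of an $m\times m$ square between either
pair of opposite sides.

Under Proposition~\ref{prop:ins}, $\langle G_m\rangle\to0$. Indeed, take a trial
potential that is linear on clusters of diameter greater than $R$ and constant
on each smaller cluster, matching the electrode if the cluster reaches one. By
Dirichlet's principle, $\limsup_m\langle G_m\rangle$ is at most the probability
that the cluster of the origin has diameter greater than $R$. This probability
vanishes as $R\to\infty$.

Under Proposition~\ref{prop:cond}, $G_m$ exceeds a positive constant,
independent of $m$, with probability tending to one. Indeed, in supercritical
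site percolation a rectangle with sides of order $m$ has of order $m$ disjoint
crossings with probability tending to one (Theorem~11.1 of
Ref.~\onlinecite{Kesten}). Applied to the good sites, this gives of order $m$
conducting paths between the electrodes. Each cell lies on boundedly many of
them. Unit currents along these paths form a flow of strength of order $m$ and
energy $O(m^2)$, and Thomson's principle gives the claim.

\section{Results}\label{sec:results}

\subsection{Log-normal length distribution}

Let $0>a_1>a_2>\cdots$ be the zeros of the Airy function $\Ai$, so that
$a_1=-2.3381\ldots$.

\begin{theorem}\label{thm:ln}
Let the lengths be log-normal. In the mesh model with any fixed $K$, and in the
rectangle model with any width,
\begin{equation}\label{eq:airy}
  \ln\frac1{p_c}=|a_1|\left(2\ln^22\right)^{1/3}\sigma^{2/3}+O(\ln\sigma)
  \qquad\text{as }\sigma\to\infty .
\end{equation}
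\end{theorem}

The Airy function enters for the following reason. When clusters span $2^n$
rows, a rod of class $i$ joins two of them with probability of order
$2^n\rho_i$. The height therefore doubles after about $\log_2[1/(2^n\rho_i)]$
further classes. For log-normal lengths, this increment is quadratic in $i$,
and the recursion becomes a Riccati equation. The same equation describes slow
passage through a fold in dynamical systems~\cite{KS}.

\emph{Proof.} Put
\[
  \beta=\left(\frac{2\sigma^2}{\ln2}\right)^{1/3},\qquad
  i_*=\frac{\beta^3}{4}+\log_2K,\qquad u_i=i-i_* .
\]
It suffices to show that $\log_2(1/\eta_c)=|a_1|\beta+O(\ln\sigma)$. Throughout,
$\sigma$ is large.

Under $\Pw$, the variable $\log_2(Kl)-i_*$ is normal with density proportional
to $2^{-u^2/\beta^3}$. We apply the Gaussian tail bound to \eqref{eq:up}, where
$i-2<\log_2(Kl)<i$ for $i\ge2$ and $\log_2(Kl)<1\le i_*$ for $i=1$. We insert the
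density into \eqref{eq:low}. The results are
\begin{align}
  \rho_i&\le2\eta\,2^{-(|u_i|-2)_+^2/\beta^3},&&i\ge1,\label{eq:gup}\\
  \rho_i&\ge c\eta\sigma^{-1}\,2^{-(|u_i|+1)^2/\beta^3},&&i\ge4.\label{eq:glow}
\end{align}

\paragraph{Step 1. The Riccati equation.}
For $y>0$, define
\[
  \Phi_\beta(y)=-\beta^2\,\frac{\Ai'(a_1+y/\beta)}{\Ai(a_1+y/\beta)} .
\]
The equation $\Ai''(x)=x\Ai(x)$ gives
\begin{equation}\label{eq:ric}
  \Phi_\beta'(y)=|a_1|\beta-y+\Phi_\beta(y)^2/\beta^3 .
\end{equation}
The function $\Ai$ is entire of order $3/2$, and its zeros are real and
simple~\cite{DLMF}. Its Hadamard product gives
\[
  \Phi_\beta'(y)=\beta^3\sum_{k\ge1}\left[y+\beta(a_1-a_k)\right]^{-2}.
\]
Thus $\Phi_\beta'$ is positive and decreasing, while $y^2\Phi_\beta'(y)$ is
nondecreasing.

As $x\to\infty$, we have $-\Ai'(x)/\Ai(x)=x^{1/2}+1/(4x)+O(x^{-5/2})$
\cite{DLMF}. Together with the simple zero at $a_1$, this shows that
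$\Phi_\beta$ maps $(0,\infty)$ onto $\mathbb R$. It also shows that, for fixed
$y,T>0$ and $\beta\to\infty$,
\begin{equation}\label{eq:asym}
  \Phi_\beta(y)\sim-\frac{\beta^3}{y},\qquad
  \Phi_\beta(T\beta^3)\sim\sqrt T\beta^3,\qquad
  \Phi_\beta'(T\beta^3)\to\frac1{2\sqrt T}.
\end{equation}

\paragraph{Step 2. Lower bound on the threshold.}
Let $\gamma=\beta^{-3}$ and $b=[\gamma(1-\gamma)]^{-1/3}=\beta+o(1)$. The
inequality $(v+2)^2\le v^2/(1-\gamma)+4/\gamma$, with $v=(|u_i|-2)_+$, turns
\eqref{eq:gup} into
\begin{equation}\label{eq:gup2}
  \rho_i\le32\eta\,2^{-u_i^2/b^3}.
\end{equation}

Let $Y$ be the inverse function of $\Phi_b$, and put $A(u)=\Phi_b'(Y(u))$. Then
$A$ is positive and decreasing, and $Y'=1/A$. By \eqref{eq:ric},
\[
  A(u)+Y(u)=|a_1|b+u^2/b^3 .
\]
Choose $q_i=4+A(u_i)$. This sequence decreases, and $D=q_1=O(\sigma^2)$. Since
$Y'$ increases, $1/q_j\le Y(u_{j+1})-Y(u_j)$. Summing over $j<i$ and using
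$Y>0$ and $1/q_i\le1/4$, we find
\[
  q_i+\sum_{j=1}^i\frac1{q_j}\le5+A(u_i)+Y(u_i)=5+|a_1|b+u_i^2/b^3 .
\]
The last term cancels the Gaussian factor in \eqref{eq:gup2}. So
\eqref{eq:ins} holds for all $i$ if $\eta\le c\sigma^{-8}2^{-|a_1|\beta}$.
Proposition~\ref{prop:ins} gives
\begin{equation}\label{eq:lb}
  \eta_c\ge c\sigma^{-8}\,2^{-|a_1|\beta}.
\end{equation}

\paragraph{Step 3. Upper bound on the threshold.}
Write $\Phi=\Phi_\beta$, and define
\[
  y_0=16,\qquad y_{n+1}=y_n+1+\frac2{y_n},\qquad
  j_n=\lceil i_*+\Phi(y_n)\rceil .
\]
Since $y^2\Phi'(y)$ is nondecreasing,
\[
  \Phi(y_{n+1})-\Phi(y_n)
  \ge y_n^2\Phi'(y_n)\left(\frac1{y_n}-\frac1{y_{n+1}}\right)
  =\frac{y_n+2}{y_{n+1}}\,\Phi'(y_n)\ge\Phi'(y_n).
\]
Consequently,
\begin{equation}\label{eq:gap}
  j_{n+1}-j_n\ge\Phi'(y_n)-1 .
\end{equation}

Let $N$ be the first index with $\Phi'(y_N)\le C_0+1$. We have
$\Phi'(16)\ge\beta^3/256$ and $y_n\ge n+16$, so \eqref{eq:asym} gives
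$1\le N\le\lceil\beta^3\rceil$. For $n\le N$, it follows that
\[
  y_n-n=O(\ln\sigma),\qquad|\Phi(y_n)|\le2\beta^3,\qquad
  j_n\ge j_0=\left(\tfrac3{16}+o(1)\right)\beta^3 .
\]
By \eqref{eq:glow} and then \eqref{eq:ric}, uniformly in $n\le N$,
\begin{align*}
  \log_2\frac{N}{2^n\rho_{j_n}}
  &\le\log_2\frac1\eta+\frac{\Phi(y_n)^2}{\beta^3}-n+O(\ln\sigma)\\
  &=\Phi'(y_n)+\log_2\frac1\eta-|a_1|\beta+O(\ln\sigma).
\end{align*}
Take $\eta=\sigma^{C}2^{-|a_1|\beta}$, with a constant $C$ so large that
\begin{equation}\label{eq:slack}
  \log_2\frac{N}{2^n\rho_{j_n}}\le\Phi'(y_n)-C_0-1-\log_2C_0
  \qquad(n\le N).
\end{equation}
For $n<N$, we have $\Phi'(y_n)>C_0+1$, so \eqref{eq:gap} and \eqref{eq:slack}
give \eqref{eq:c2}. For $n=N$, \eqref{eq:slack} gives \eqref{eq:c3}.

Finally, let $j=\lceil\beta^3/8\rceil$. By \eqref{eq:glow},
$2\log_2^+(1/\rho_j)\le\beta^3/32+O(\beta)$, whereas
$j_0-j=(1/16+o(1))\beta^3$. So \eqref{eq:c1} holds too.
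Proposition~\ref{prop:cond} gives $\eta_c\le\sigma^C2^{-|a_1|\beta}$, which
together with \eqref{eq:lb} proves the theorem. \hfill$\square$

In terms of the dispersity, Eq.~\eqref{eq:airy} reads
\[
  p_c=\exp\left[-2.9069\ldots\,(\ln\SD)^{1/3}+O(\ln\ln\SD)\right].
\]
The leading term depends on neither the mesh size nor the filler width.

\subsection{Optimal length distribution}

Consider the truncated inverse-square density
\begin{equation}\label{eq:opt}
  f(l)=\frac1{t\,l^2},\qquad\frac{1-e^{-t}}{t}\le l\le\frac{e^t-1}{t},
\end{equation}
where $t>0$. It has mean $1$ and second moment $[2\sinh(t/2)/t]^2$. Each
$\SD>0$ thus corresponds to exactly one $t$, and $t\sim\sigma^2$ as
$\sigma\to\infty$.

\begin{theorem}\label{thm:opt}
In both models, for all sufficiently large $\sigma$, every length distribution
with $\langle l\rangle=1$ and $\langle l^2\rangle=e^{\sigma^2}$ satisfies
\begin{equation}\label{eq:optlow}
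  p_c\ge c\,\sigma^{-4}\exp\left(-\sqrt{2\ln2}\,\sigma\right).
\end{equation}
The distribution \eqref{eq:opt} with the same two moments satisfies
\begin{equation}\label{eq:optup}
  p_c\le C\sigma^{3}\exp\left(-\sqrt{2\ln2}\,\sigma\right).
\end{equation}
\end{theorem}

\emph{Proof.} Put $J=\lfloor\log_2K+\sigma^2/\ln2\rfloor$ and $I=J+3$. Both
$2^{-\sqrt{2J}}$ and $2^{-\sqrt{2I}}$ are within constant factors of
$\exp(-\sqrt{2\ln2}\,\sigma)$.

\paragraph{Step 1. Lower bound for every distribution.}
The mean of $l$ under $\Pw$ is $e^{\sigma^2}$. Markov's inequality and
\eqref{eq:up} therefore give
\[
  \rho_i\le2\eta\,2^{-(i-I)_+}.
\]
Choose $q_i=4+\sqrt{2(I-i)_+}$, so that $D=O(\sigma)$. For $i\le I$,
\[
  \sum_{j=1}^{i-1}\frac1{q_j}\le\int_1^i\frac{\mathrm dx}{\sqrt{2(I-x)}}
  \le\sqrt{2I}-\sqrt{2(I-i)} .
\]
For $i\ge I$, we have $q_i=4$. Hence, for all $i\ge1$,
\[
  q_i+\sum_{j=1}^i\frac1{q_j}\le5+\sqrt{2I}+\frac{(i-I)_+}{4}.
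\]
Condition \eqref{eq:ins} thus holds if $\eta\le c\sigma^{-4}2^{-\sqrt{2I}}$.
Proposition~\ref{prop:ins} gives \eqref{eq:optlow}.

\paragraph{Step 2. Upper bound for the inverse-square distribution.}
Under $\Pw$, the variable $\ln l$ is uniform on an interval of length $t$. The
smallest length tends to zero as $\sigma\to\infty$, and the largest is at least
$\langle l^2\rangle=e^{\sigma^2}$. So \eqref{eq:low} gives
$\rho_i\ge c\eta\sigma^{-2}$ for $4\le i\le J$.

Put $N=\lfloor\sqrt{2J}\rfloor-C_0-4$. Take $\eta=C\sigma^2N2^{-N}$, with $C$
so large that $\rho_i\ge C_0N2^{-N}$ for $4\le i\le J$. Define
\[
  j=4,\qquad j_0=4+C_0+2N,\qquad j_{n+1}=j_n+C_0+N-n .
\]
All these classes are at most $J$, because
\[
  j_N=\frac{N^2}{2}+\left(C_0+\frac52\right)N+C_0+4
  \le\frac{(N+C_0+4)^2}{2}\le J .
\]
The bound on $\rho_i$ now gives \eqref{eq:c1}--\eqref{eq:c3} directly.
Proposition~\ref{prop:cond} yields \eqref{eq:optup}. \hfill$\square$

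The right-hand side of \eqref{eq:optlow} decays more slowly than any power of
$\SD$. Therefore no length distribution obeys Eq.~\eqref{eq:bethe} at large
dispersity, even after adjustment of the prefactor. Moreover, by
\eqref{eq:airy} and \eqref{eq:optup}, the ratio of the log-normal threshold to
the inverse-square threshold diverges, although the two distributions have the
same mean and variance.

A large dispersity need not even make the threshold small. Take $q_i=4$ for all
$i$ in Proposition~\ref{prop:ins}. In the mesh model,
$\rho_i2^{i/4}\le C\eta\langle l^{5/4}\rangle$, so both models satisfy
\begin{equation}\label{eq:positive}
  p_c\ge c/\langle l^{5/4}\rangle .
\end{equation}
In particular, $p_c>0$ for every finite $\SD$. Now let $l=1+\SD^2/\delta$ with
probability $\delta^2/(\delta^2+\SD^2)$, and $l=1-\delta$ otherwise, where
$0<\delta<1$. This bimodal distribution has mean $1$ and standard deviation
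$\SD$, and $\langle l^{5/4}\rangle\to1$ as $\delta\to0$. For small $\delta$, its
threshold exceeds a positive constant independent of $\SD$.

\section{Conclusion}\label{sec:concl}

We determined the percolation threshold of completely aligned log-normal
fillers at large dispersity, up to a factor polynomial in $\ln\SD$. The
threshold stays positive and tends to zero according to the Airy law
\eqref{eq:airy}. This establishes the downward trend observed by Tarasevich et
al.~\cite{Source} for large dispersity and gives its functional form there.

To the same accuracy, we found the lowest threshold compatible with a given
dispersity. It is reached when the total filler length is spread evenly over
logarithmic length classes. At a fixed large $\SD$, the threshold ranges from a
constant down to $\exp[-\sqrt{2\ln2}\,\sigma+O(\ln\sigma)]$, depending on the
shape of the distribution.

The tree-like estimate \eqref{eq:bethe} misses this behavior because it treats
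the many contacts of a long rod as independent branches. For aligned fillers,
these contacts all lie within one filler width of the rod. Connections across
the film have to be built through a hierarchy of length scales.

Our laws are asymptotic. Their error terms are not small in the simulated range
$\SD\le1$, so they neither confirm nor contradict the fit \eqref{eq:fit} in that
range. We have not proved that the log-normal threshold is monotone in $\SD$.
Partial alignment and a finite conductivity of the matrix are also outside the
present analysis.

\end{document}
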